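\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\PGL}{\mathrm{PGL}_2(\CC)}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{On the exponential growth of cross-ratio degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cross-ratio degree counts the configurations of $n$ points on the projective line with $n-3$ prescribed cross-ratios. We show that the largest one grows like $\gamma^{n+o(n)}$ with $28^{1/6}\le\gamma\le 15/8$. Both bounds improve exponentially on the known ones. In particular $\gamma<2$, although the exact value of $\gamma$ remains open. For the mean cross-ratio degree we determine the growth rate exactly: it is $4/e$. We also show that Laman graphs with $v$ vertices can have $28^{v/3-o(v)}$ complex realizations on the sphere.
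\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main results}

Let $\Mbar_{0,n}$ denote the moduli space of stable rational curves with marked points indexed by $[n]=\{1,\dots,n\}$. Each quadruple $e\subset[n]$ gives a forgetful map $\Mbar_{0,n}\to\Mbar_{0,4}\cong\PP$, and we write $D_e$ for the pull-back of the class of a point. For a list $T=(e_1,\dots,e_{n-3})$ of quadruples, the intersection number
\begin{equation}\label{defd}
d(T):=\int_{\Mbar_{0,n}}D_{e_1}\cdots D_{e_{n-3}}
\end{equation}
is called a {\it cross-ratio degree}. Order each quadruple in any way, and for $e=(a,b,c,d)$ put
\begin{equation}\label{deff}
f_e(x):=\frac{(x_a-x_c)(x_b-x_d)}{(x_a-x_d)(x_b-x_c)}\,.
\end{equation}
Then $d(T)$ is the number of configurations of $n$ distinct points of $\PP$, up to $\PGL$, on which $f_{e_1},\dots,f_{e_{n-3}}$ take given general values.

Recursions for these numbers were found by Gallet--Grasegger--Schicho~\cite{GGS} and Goldner~\cite{Go}, and Brakensiek--Eur--Larson--Li~\cite{BELL} determined when they are nonzero. In~\cite{S1} Silversmith showed that $d(T)$ is at most the number of perfect matchings between the quadruples and any $n-3$ of the points, each quadruple being matched to a point that it contains.

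We study the size of $d(T)$ for large $n$. Define
\[
C(n):=\max_T\,d(T)\,,\qquad M(n):=\binom n4^{-(n-3)}\sum_T d(T)\,.
\]
The problem of finding the growth of $C(n)$ was raised in~\cite{S2}, where the bounds
\begin{equation}\label{old}
2^{\lfloor n/2\rfloor-2}\;\le\; C(n)\;\le\;2^{n-5}\,,\qquad n\ge5\,,
\end{equation}
are given. The lower one comes from triangulations of a polygon. If two lists are glued along three points, their degrees multiply, since the equations decouple once these points are fixed. Hence $C(n+m-3)\ge C(n)\,C(m)$, and by Fekete's lemma
\[
\gamma:=\lim_{n\to\infty}C(n)^{1/n}=\sup_{n\ge4}\,C(n)^{1/(n-3)}
\]
exists. By~\eqref{old} it lies in $[\sqrt2,2]$.

Larger examples come from rigidity theory. Let $\Gamma$ be a graph with $v$ vertices and $2v-3$ edges. Replace each vertex by a pair of points and each edge by the union of the two pairs. By~\cite{GGS}, the degree of the resulting list is the number of complex realizations of $\Gamma$ on the sphere with general edge lengths, up to rotation. It can be nonzero only if $\Gamma$ is a Laman graph. Let $L(v)$ be the maximum of this number. Gluing along an edge shows that
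\[
\lambda:=\lim_{v\to\infty}L(v)^{1/v}=\sup_{v\ge3}\,L(v)^{1/(v-2)}
\]
exists, and clearly $\lambda\le\gamma^2$. Computer searches give lower bounds for $\lambda$ between $2.5$ and $2.6$ (see~\cite{Gr}), and hence a lower bound of about $1.6$ for $\gamma$. We know of no better published lower bound, and of no upper bound for $\gamma$ below~$2$.

Our main result improves both sides.

\begin{thm}\label{thmmain}
The growth constant of the largest cross-ratio degree satisfies
\[
1.7425\ldots\;=\;28^{1/6}\;\le\;\gamma\;\le\;\frac{15}8\;=\;1.875\,.
\]
\end{thm}

The upper bound follows from an inequality that holds for every list.

\begin{thm}\label{thmupper}
Let $n\ge4$, and let $\nu_i$ be the number of quadruples of $T$ that contain $i$. Then
\begin{equation}\label{product}
d(T)\;\le\;\prod_{i=4}^n\bigl(2-2^{1-\nu_i}\bigr)\;\le\;\Bigl(\frac{15}8\Bigr)^{n-3}.
\end{equation}
\end{thm}

The construction behind the lower bound also applies to graphs.

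\begin{thm}\label{thmsphere}
We have $\lambda\ge28^{1/3}=3.0365\ldots$\,.
\end{thm}

\noindent For comparison, counting orientations gives an upper bound of about $3.46$ for $\lambda$ (see~\cite{BES,BET}).

\begin{remark}
Theorem~\ref{thmmain} shows that neither bound in~\eqref{old} has the right exponential order. It does not determine $\gamma$, and we do not claim that either of our two constants is optimal.
\end{remark}

For the mean the growth rate can be found exactly.

\begin{thm}\label{thmmean}
As $n\to\infty$, we have $M(n)=(4/e)^{n+o(n)}$.
\end{thm}

\begin{remark}
The mean of the matching bound of~\cite{S1} is $(n-3)!\,(4/n)^{n-3}$. So Theorem~\ref{thmmean} says that on average this bound loses only a subexponential factor. Since $4/e=1.4715\ldots>\sqrt2$, the mean already exceeds the lower bound in~\eqref{old} by an exponential factor.
\end{remark}

The lower bounds are proved by writing degrees as integrals of squared Jacobians, as in the study of random polynomial systems~\cite{EK}. We regularize the Jacobian so that it can be estimated locally. The polynomial approximation of log-determinants used for this is borrowed from L\"uck~\cite{Lu} and Lyons~\cite{Ly}, the random signs from Godsil--Gutman~\cite{GG}, and the first-moment count over random matchings from Schrijver--Valiant~\cite{SV}. The upper bound uses Bernstein's theorem~\cite{Be}.

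\smallskip
\noindent{\bf Organization of the paper.}
Section~\ref{secformula} contains the integral formula. Theorems \ref{thmmain}, \ref{thmupper} and~\ref{thmsphere} are proved in Section~\ref{secmax}, and Theorem~\ref{thmmean} in Section~\ref{secmean}.

\section{An integral formula for cross-ratio degrees}\label{secformula}

View $\PP$ as the round sphere, with rotation group $\SO\subset\PGL$ and invariant probability measure $\sigma$. Let $E$ be a list of at most $n$ ordered quadruples in $[n]$. For $x\in\CC^n$ with distinct coordinates, let $J=J(x)$ be the matrix
\[
J_{e,i}:=\frac{1+|x_i|^2}{1+|f_e(x)|^2}\,\frac{\partial f_e}{\partial x_i}\,,\qquad e\in E\,,\ i\in[n]\,.
\]
This is the differential of $(f_e)_{e\in E}$ in unitary frames. The absolute values of its minors are therefore unchanged when all the $x_i$ are rotated together.

For $R\subset E$ and $S\subset[n]$ with $|R|=|S|$, let $\delta(R,S)$ be the degree of the rational map
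\begin{equation}\label{pinned}
(\PP)^n\dashrightarrow(\PP)^n\,,\qquad x\mapsto\bigl((f_e(x))_{e\in R}\,,\ (x_i)_{i\notin S}\bigr)\,,
\end{equation}
taken to be $0$ if the map is not dominant.

\begin{prop}\label{propformula}
For every $\e>0$,
\begin{equation}\label{formula}
\int\det(\e^2+J^*J)\,d\sigma^n\;=\sum_{|R|=|S|}\e^{2(n-|S|)}\,\delta(R,S)\;\le\;(1+\e)^{2n}\,C(n+3)\,.
\end{equation}
\end{prop}

\begin{proof}
By the Cauchy--Binet formula,
\begin{equation}\label{CB}
\det(\e^2+J^*J)=\sum_{|R|=|S|}\e^{2(n-|S|)}\,|\det J_{R,S}|^2\,.
\end{equation}
The function $|\det J_{R,S}|^2$ is the Jacobian of~\eqref{pinned} with respect to $\sigma^n$, so its integral is $\delta(R,S)$. This gives the equality.

Now add three marked points and place them at $0,1,\infty$. Each coordinate $x_i$ becomes a cross-ratio, so $\delta(R,S)$ is a cross-ratio degree on $n+3$ points. The inequality follows from $\sum_r\binom nr^2\e^{2r}\le(1+\e)^{2n}$.
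\end{proof}

We will also need a bounded version of $J$. Let $\rho_e(x)$ be the least spherical distance between two of the points $x_i$, $i\in e$. For $t>0$, let $J_t$ be obtained from $J$ by multiplying row $e$ by
\[
\min\bigl\{1,\max\{0,\rho_e(x)/t-1\}\bigr\}\,.
\]
The entries of $J_t$ are bounded in terms of $t$ alone, and
\begin{equation}\label{trunc}
J_t^*J_t\le J^*J\,.
\end{equation}
The functions $|\det(J_t)_{R,S}|^2$ are rotation invariant, extend continuously to $(\PP)^n$, and increase almost everywhere to $|\det J_{R,S}|^2$ as $t\downarrow0$.

\section{Exponential growth of the largest cross-ratio degree}\label{secmax}

\subsection{Lower bound}

A {\it block} consists of six points, grouped in the ordered pairs $(1,2)$, $(3,4)$, $(5,6)$, together with the three {\it internal} quadruples
\[
(1,2,3,4)\,,\qquad(1,2,5,6)\,,\qquad(3,4,5,6)\,.
\]
Each pair carries two {\it ports}. A {\it pattern} is a choice of three of the six ports, which are called {\it active}; the other three are {\it passive}. In each pattern we number the active ports $1,2,3$, and likewise the passive ones. Put $\beta_\alpha=16$ for the $8$ patterns $\alpha$ whose active ports lie on three different pairs, and $\beta_\alpha=8$ for the other $12$. Then
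\[
\sum_\alpha\beta_\alpha=224\,.
\]

Let $Y=\PP\times\PP$, with diagonal $\Delta$. Given a pattern $\alpha$, a triple $w=(w_1,w_2,w_3)\in Y^3$ and $s\in\CC^6$, consider the following six multilinear equations for $x\in(\PP)^6$. The first three set the internal cross-ratios equal to $s_1,s_2,s_3$, with denominators cleared. If the $j$th active port lies on the pair $(a,b)$ and $w_j=(y_j,y_j')$, then equation number $3+j$ is the homogenization of
\begin{equation}\label{port}
(x_a-y_j)(x_b-y'_j)=s_{3+j}\,(x_a-y'_j)(x_b-y_j)\,.
\end{equation}
Call a solution {\it regular} if it is nonsingular and its six coordinates are distinct.

\begin{lemma}\label{lemblock}
The system has at most $\beta_\alpha$ regular solutions. The set $U$ of $(w,s)$ for which it has exactly $\beta_\alpha$ is open, and on $U$ these solutions vary continuously. For every $w\in Y^3$ we have $(gw,s)\in U$ for almost all $(g,s)\in\SO^3\times\CC^6$.
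\end{lemma}

\begin{proof}
Let $H_1,H_2,H_3$ be the classes of bidegree $(1,1)$ on the three pairs. On $(\PP)^6$ we have $H_i^3=0$ and $H_1^2H_2^2H_3^2=8$. The product $(H_1+H_2)(H_1+H_3)(H_2+H_3)$ has intersection number $16$ with $H_1H_2H_3$, and $8$ with $H_i^2H_j$ for $i\ne j$. So the first claim is the multihomogeneous B\'ezout bound. The second then follows from the implicit function theorem. Since $U$ is also constructible, it is Zariski open.

Take $s$ general. After normalizing $x_1=0$, $x_2=\infty$, $x_4=1$, the internal equations read $x_3=s_1$, $x_5=s_2x_6$ and
\[
(s_1-s_2x_6)(1-x_6)=s_3\,(s_1-x_6)(1-s_2x_6)\,.
\]
This quadratic has two simple roots, and each gives six distinct points.

Next take $w_j=(y_j,y_j)$ with $y_1,y_2,y_3$ distinct. Equation~\eqref{port} then says that $x_a=y_j$ or $x_b=y_j$. There are $\beta_\alpha/2$ ways to choose one point from the pair of each active port so that the three chosen points are different. Each choice fixes three coordinates and hence gives two regular solutions. Thus $U$ meets $\Delta^3\times\CC^6$.

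Finally, let $w$ be arbitrary. The closure of its $\PGL^3$-orbit contains $\Delta^3$. Hence the condition $(gw,s)\in U$ defines a nonempty Zariski open subset of $\PGL^3\times\CC^6$. As $\SO$ is connected and Zariski dense in $\PGL$, the complement of this subset meets $\SO^3\times\CC^6$ in a null set.
\end{proof}

Let $Z$ be the compact space of pairs $z=(\alpha,x)$, where $\alpha$ is a pattern and $x\in(\PP)^6$. Give it the product $m$ of counting measure and $\sigma^6$, which has total mass $20$. Let $o_j(z)\in Y$ be the position of the pair that carries the $j$th passive port.

The three internal quadruples, together with the three quadruples $(x_a,x_b,y_j,y'_j)$, give six rows of a matrix $J_t$. Let $k_t(z;w)$ be the squared absolute value of their minor in the columns $x_1,\dots,x_6$. This function is continuous on $Z\times Y^3$ and invariant under simultaneous rotation. It vanishes if some $w_j$ lies in $\Delta$. If no $w_j$ does, then by the change of variables formula, for every Borel function $\varphi\ge0$ on $Z$,
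\begin{equation}\label{area}
\int\varphi(z)\,k_t(z;w)\,dm(z)\ \uparrow\ \int\sum_\alpha\sum_{x\ \mathrm{regular}}\varphi(\alpha,x)\,d\sigma^6(s)\qquad\text{as }t\downarrow0\,.
\end{equation}
In particular, if we define
\[
u_t(w):=\frac1{20}\Bigl(224-\int k_t(z;w)\,dm(z)\Bigr)\,,\qquad p_t(z;w):=\frac{k_t(z;w)+u_t(w)}{224}\,,
\]
then $0\le u_t\le12$, and $p_t(\,\cdot\,;w)$ is a probability density for every $w$.

For a probability measure $\mu$ on $Y$, let $P_{t,\mu}$ be the probability measure $p_t\,dm\,d\mu^3$ on $Z\times Y^3$. Under it each $w_j$ has law $\mu$. Let $\Phi_t(\mu)$ be the average of the laws of $o_1(z),o_2(z),o_3(z)$.

\begin{lemma}\label{lemfixed}
There are probability measures $\mu_t$, $t>0$, such that $\Phi_t(\mu_t)=\mu_t$ and $\int u_t\,d\mu_t^3\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
For $w\in Y^3$, choose $g\in\SO^3$ according to Haar measure and $s$ according to $\sigma^6$. Then choose uniformly one of the $224$ regular solutions $z=(\alpha,x)$ for $(gw,s)$, and an index $j\in\{1,2,3\}$. Let $\Lambda_w$ be the law of $o_j(z)$. By Lemma~\ref{lemblock} and dominated convergence, $\Lambda_w$ is weakly continuous in $w$. Also $\Lambda_w(\Delta)=0$, because regular solutions have distinct coordinates.

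Let $\Delta_r$ be the open $r$-neighbourhood of $\Delta$. The functions $w\mapsto\Lambda_w(\overline{\Delta_r})$ are upper semicontinuous on a compact space and decrease to $0$ as $r\downarrow0$. By Dini's theorem,
\[
\psi(r):=\sigma^2(\Delta_r)+\sup_w\Lambda_w(\overline{\Delta_r})\;\longrightarrow\;0\,.
\]
Let $\mathcal K$ be the set of $\SO$-invariant probability measures $\mu$ on $Y$ with $\mu(\Delta_r)\le\psi(r)$ for all $r>0$. It is convex and weakly compact, it contains $\sigma^2$, and its elements give no mass to $\Delta$.

For $\mu\in\mathcal K$, the measure $\mu^3$ is invariant under $\SO^3$. So~\eqref{area} gives
\[
\Phi_t(\mu)\le\sigma^2+\int\Lambda_w\,d\mu^3(w)\,.
\]
The measure $\Phi_t(\mu)$ is also invariant and depends continuously on $\mu$. By the Schauder--Tychonoff theorem, $\Phi_t$ has a fixed point $\mu_t\in\mathcal K$.

By~\eqref{area} and Lemma~\ref{lemblock}, the continuous functions $\mu\mapsto\int u_t\,d\mu^3$ decrease to $0$ at every point of $\mathcal K$. By Dini's theorem they do so uniformly.
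\end{proof}

Now take $N$ blocks, in states $\mathbf z=(z_1,\dots,z_N)\in Z^N$. Index the active ports by $[N]\times[3]$, and likewise the passive ones. For a bijection $\pi$ from the active to the passive ports, let $w_B^\pi\in Y^3$ list the positions of the ports $\pi(B,1),\pi(B,2),\pi(B,3)$. For a continuous function $h>0$ on $Z\times Y^3$, put
\[
\mathcal Z_N(h):=\frac1{(3N)!}\sum_\pi\int\prod_{B=1}^Nh(z_B;w_B^\pi)\,dm^N(\mathbf z)\,.
\]

\begin{lemma}\label{lemtransport}
If $\Phi_t(\mu)=\mu$, then
\[
\liminf_{N\to\infty}\frac1N\log\mathcal Z_N(h)\;\ge\;\int\log\frac h{p_t}\,dP_{t,\mu}\,.
\]
\end{lemma}

\begin{proof}
Let $\theta>0$. Partition $Y$ into finitely many Borel cells, so small that $\log h(z;w)$ changes by at most $\theta$ when each $w_j$ moves inside its cell.

Introduce auxiliary variables $\mathbf w=(w_1,\dots,w_N)\in(Y^3)^N$, that is, one point of $Y$ for each active port. Call an active port {\it mismatched} if its auxiliary point and the position of its image under $\pi$ lie in different cells. Let $Q(\pi\,|\,\mathbf z,\mathbf w)$ be the uniform distribution on the bijections with the fewest mismatches. This least number is
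\[
X=\sum_c\max\{0,a_c-b_c\}\,,
\]
where $a_c$ and $b_c$ count the auxiliary points and the passive ports in the cell $c$.

The distribution $Q$ is equivariant under permutations of the active ports, and $\mu^{3N}$ is invariant under them. Hence $\int Q(\pi\,|\,\mathbf z,\mathbf w)\,d\mu^{3N}(\mathbf w)$ does not depend on $\pi$, and so equals $1/(3N)!$. Inserting this in the definition of $\mathcal Z_N(h)$ gives
\[
\mathcal Z_N(h)\;\ge\;\EE\prod_{B=1}^N\frac{h(z_B;w_B^\pi)}{p_t(z_B;w_B)}\,,
\]
where the $(z_B,w_B)$ are independent with law $P_{t,\mu}$ and $\pi$ is then drawn from $Q$.

Since $\Phi_t(\mu)=\mu$, each $a_c-b_c$ is a sum of $N$ independent bounded variables of mean zero. Thus $\EE X=O(\sqrt N)$. As $\log h$ is bounded, Jensen's inequality yields
\[
\log\mathcal Z_N(h)\;\ge\;N\int\log\frac h{p_t}\,dP_{t,\mu}-\theta N-O(\sqrt N)\,.
\]
Since $\theta$ was arbitrary, the lemma follows.
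\end{proof}

We next connect the blocks. Let $G$ be a perfect matching of all $6N$ ports, viewed as a $6$-regular multigraph on the blocks. It defines a list $E_G$ of at most $6N$ quadruples on $n=6N$ points: the internal quadruples and, for each edge that is not a loop, the concatenation of the two pairs that it joins. The order of the two pairs does not affect~\eqref{deff}.

An {\it orientation} of $G$ is a choice of a pattern for every block such that every edge has exactly one active port. Together with $x\in(\PP)^n$, it determines a state $z_B$ for each block, and the positions $w_B\in Y^3$ of the ports matched to the active ports of $B$. Fix $0<\e<1$, put $\eta=\e^{12}/20$, and define
\[
W_t(G,x):=\sum_{\text{orientations}}\ \prod_{B=1}^N\bigl(\eta+k_t(z_B;w_B)\bigr)\,.
\]
Write $K=\eta+\max k_t$, so that $W_t\le(20K)^N$. Call a block {\it $\ell$-bad} if the subgraph induced on the blocks within distance $\ell$ of it contains a cycle. Loops and double edges count as cycles.

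\begin{lemma}\label{lemdet}
Given $\e,t$ and $\theta>0$, there are $\ell\ge1$ and $\theta'>0$ with the following property. If $G$ has at most $\theta'N$ blocks that are $\ell$-bad, then the matrix $J$ of the list $E_G$ satisfies, for almost all $x$,
\[
\det(\e^2+J^*J)\;\ge\;e^{-\theta N}\,W_t(G,x)\,.
\]
\end{lemma}

\begin{proof}
By~\eqref{trunc} it suffices to treat $J_t$. Give each port an independent random sign. In the row of each edge of $G$, multiply the two entries belonging to each of its ports by the sign of that port. Call the resulting matrix $A$.

We first compare $A$ with $J_t$. Both have at most four nonzero entries in each row and column. So the spectra of $A^*A$ and $J_t^*J_t$ lie in an interval $[0,b]$ that depends only on $t$. Choose a polynomial $q$, of degree $\ell\ge1$, with $|q(y)-\log(\e^2+y)|\le\theta/36$ on $[0,b]$.

The diagonal entry $q(A^*A)_{ii}$ is a sum over closed walks from $i$ of length at most $\ell$. A walk acquires a sign only when it crosses an edge of $G$. If the block of $i$ is not $\ell$-bad, every edge is crossed an even number of times, and so $q(A^*A)_{ii}=q(J_t^*J_t)_{ii}$. Taking traces, we get for every choice of signs
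\begin{equation}\label{local}
\bigl|\log\det(\e^2+A^*A)-\log\det(\e^2+J_t^*J_t)\bigr|\;\le\;\frac{\theta N}3+12\,\theta'N\max_{[0,b]}|q|\,.
\end{equation}

Next we average over the signs. Let $\mathcal U$ be a set of blocks without loops, and let $S$ be the set of their points. Expand a minor $\det A_{R,S}$ by Laplace's rule along these blocks. In a nonzero term, each block of $\mathcal U$ receives its three internal rows and the rows of three of its ports. The term is then proportional to the product of the signs of all the ports so chosen. Different terms involve different sets of ports, so they are orthogonal. Hence $\EE|\det A_{R,S}|^2$ is the sum of their squared absolute values.

The restriction of an orientation to $\mathcal U$ determines a set $R$ and one such term, whose squared absolute value is $\prod_{B\in\mathcal U}k_t(z_B;w_B)$. Different restrictions give different terms, and each restriction comes from at most $20^{N-|\mathcal U|}$ orientations. Applying~\eqref{CB} to $A$, we obtain
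\[
\EE\det(\e^2+A^*A)\;\ge\sum_{\text{orientations}}\ \sum_{\mathcal U}\eta^{N-|\mathcal U|}\prod_{B\in\mathcal U}k_t(z_B;w_B)\;\ge\;\Bigl(\frac\eta K\Bigr)^{\theta'N}W_t(G,x)\,,
\]
where the last step uses that blocks with loops are $\ell$-bad. Together with~\eqref{local}, this proves the lemma once $\theta'$ is small enough.
\end{proof}

\begin{lemma}\label{lemcycles}
Fix $\ell$ and $\theta'>0$, and let $G$ be uniformly random. There is $c>0$ such that, for large $N$, the probability that more than $\theta'N$ blocks are $\ell$-bad is at most $e^{-cN\log N}$.
\end{lemma}

\begin{proof}
The ball of radius $\ell$ about an $\ell$-bad block contains a cycle of length at most $2\ell+1$. Degrees are bounded, so in the event in question $G$ contains $j=\lfloor c'N\rfloor$ vertex-disjoint cycles of this kind, for some $c'>0$. We may assume that $(2\ell+1)j\le N$.

There are at most $(36N)^i$ possible cycles of length $i$. Any prescribed set of $r\le N$ pairs of ports is matched with probability at most $N^{-r}$. So the probability of the event is at most $\bigl(\sum_{i=1}^{2\ell+1}36^i\bigr)^j/j!$.
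\end{proof}

These lemmas combine to give the estimate that we need.

\begin{prop}\label{proplower}
For every $0<\e<1$,
\[
\liminf_{N\to\infty}\ \frac1N\log\max_G\int\det(\e^2+J^*J)\,d\sigma^{6N}\;\ge\;\log28\,.
\]
\end{prop}

\begin{proof}
Once the patterns are chosen, the matchings for which they form an orientation are exactly the bijections from the active to the passive ports. Hence, for uniformly random $G$,
\begin{equation}\label{first}
\EE\int W_t(G,x)\,d\sigma^{6N}=\frac{(3N)!}{(6N-1)!!}\,\mathcal Z_N(\eta+k_t)\;\ge\;8^{-N}\mathcal Z_N(\eta+k_t)\,.
\end{equation}
Apply Lemma~\ref{lemtransport} with $h=\eta+k_t$ and $\mu=\mu_t$. We have
\[
\log\frac{k_t+u_t}{k_t+\eta}\le\frac{u_t}{k_t+\eta}\qquad\text{and}\qquad\frac{k_t+u_t}{k_t+\eta}\le1+\frac{12}\eta\,,
\]
and therefore
\[
\int\log\frac h{p_t}\,dP_{t,\mu_t}\;\ge\;\log224-\frac{20}{224}\Bigl(1+\frac{12}\eta\Bigr)\int u_t\,d\mu_t^3\,.
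\]
Let $\theta>0$. By Lemma~\ref{lemfixed} we can fix $t$ so small that the right side of~\eqref{first} is at least $28^Ne^{-\theta N}$ for all large $N$.

Take $\ell$ and $\theta'$ from Lemma~\ref{lemdet}. By Lemma~\ref{lemcycles} and the bound $W_t\le(20K)^N$, the matchings with more than $\theta'N$ bad blocks contribute $o(1)$ to~\eqref{first}. So for large $N$ one of the remaining matchings has $\int W_t\,d\sigma^{6N}\ge\frac12\,28^Ne^{-\theta N}$. Apply Lemma~\ref{lemdet} to it, and let $\theta\to0$.
\end{proof}

\subsection{Upper bound}

Fix a list $T$ on $n\ge4$ points. We work with polytopes in the space $\RR^{n-3}$ with coordinates $y_4,\dots,y_n$. The mixed volume $\MV$ is normalized to be $1$ on $n-3$ copies of the unit simplex. It is monotone, translation invariant and Minkowski additive in each argument.

We use Bernstein's theorem~\cite{Be}. It says that a square system with Newton polytopes contained in given lattice polytopes has at most $\MV$ isolated zeros in the torus $(\CC^*)^{n-3}$. For general coefficients it has exactly $\MV$ zeros there, all nonsingular.

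For $F\subset[n]$, let $\Sigma_F$ be the simplex spanned by $0$ and the basis vectors indexed by $F\setminus\{1,2,3\}$. For $I\subset\{4,\dots,n\}$, define
\[
P_e(I):=\{y\in2\Sigma_e:\ y_j\le1\text{ for all }j\in I\}\,,\qquad V(I):=\MV\bigl(P_e(I):e\in T\bigr)\,.
\]
The $P_e(I)$ are lattice polytopes. The next lemma shows that each new constraint lowers the mixed volume by a definite factor, whatever constraints were imposed before.

\begin{lemma}\label{lemcorner}
If $i\in\{4,\dots,n\}\setminus I$ and $\nu_i\ge1$, then
\[
V(I\cup\{i\})\;\le\;\bigl(1-2^{-\nu_i}\bigr)\,V(I)\,.
\]
\end{lemma}

\begin{proof}
Put $V^-=V(I\cup\{i\})$. Let $V^+$ be the mixed volume of the polytopes $\Sigma_e$ for $e\ni i$ and $P_e(I)$ for $e\not\ni i$. We first show that
\begin{equation}\label{split}
V(I)\ge V^-+V^+\,.
\end{equation}
Take general polynomials in $x_4,\dots,x_n$ with Newton polytopes $P_e(I)$. For $e\not\ni i$ they do not involve $x_i$. For $e\ni i$ they have the form $r_e+x_i\,l_e+c_e\,x_i^2$, where $r_e$ and $l_e$ do not involve $x_i$, the polynomial $l_e$ has Newton polytope $\Sigma_{e\setminus\{i\}}$, and $c_e$ is a constant. Replace each $c_e$ by $\tau c_e$.

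At $\tau=0$ the system has $V^-$ nonsingular zeros in the torus. Alternatively, substitute $x_i=\xi/\tau$ and multiply the equations with $e\ni i$ by $\tau/\xi$. They become
\[
\tau r_e/\xi+l_e+c_e\,\xi=0\,,
\]
and at $\tau=0$ this system has $V^+$ nonsingular zeros in the torus. Both families persist for small $\tau\ne0$. They are disjoint, since $x_i$ stays bounded on the first and tends to infinity on the second. This proves~\eqref{split}.

On the other hand, for $e\ni i$ we have
\[
P_e(I\cup\{i\})\subset\Sigma_e+\Sigma_{e\setminus\{i\}}\,.
\]
Expanding by additivity bounds $V^-$ by a sum of $2^{\nu_i}$ mixed volumes, each at most $V^+$. The one that uses $\Sigma_{e\setminus\{i\}}$ for every $e\ni i$ vanishes, because all its polytopes lie in the hyperplane $y_i=0$. Hence
\[
V^-\le(2^{\nu_i}-1)\,V^+\,,
\]
and together with~\eqref{split} this gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmupper}]
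If some $\nu_i$ with $i\ge4$ vanishes, then so do $d(T)$ and the product. Otherwise, fix general values of the cross-ratios. Normalize $x_1,x_2,x_3$ to three general complex numbers, so that all coordinates of the $d(T)$ solutions are finite and nonzero.

These solutions are isolated zeros of the equations obtained by clearing denominators in~\eqref{deff}. Each such equation has total degree at most $2$ and degree at most $1$ in each variable. So $d(T)\le V(\{4,\dots,n\})$. Since $V(\emptyset)\le2^{n-3}$, repeated use of Lemma~\ref{lemcorner} gives the first inequality in~\eqref{product}.

The function $\nu\mapsto\log(2-2^{1-\nu})$ is increasing and concave, and $\sum_{i\ge4}\nu_i\le4(n-3)$. Jensen's inequality gives the second.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The upper bound follows from Theorem~\ref{thmupper}. Propositions \ref{propformula} and~\ref{proplower} give $(1+\e)^{12}\gamma^6\ge28$ for all $0<\e<1$. Letting $\e\to0$ gives the lower bound.
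\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsphere}]
Regard the $3N$ pairs of the blocks as vertices. Every quadruple of $E_G$ is then an edge of a multigraph on these vertices. We claim that, for $|R|=|S|=6N-r$,
\begin{equation}\label{anchor}
\delta(R,S)\le L(3N+r)\,.
\end{equation}
We may assume that $\delta(R,S)>0$. Then $r\ge3$, because two points have a positive-dimensional stabilizer in $\PGL$.

Let $\mathcal F\subset(\PP)^{6N}$ be the closure of a general fibre of $(f_e)_{e\in R}$, and let $h_i$ be the point class of the $i$th factor. Write $i'$ for the other point in the pair of $i$. Since the $h_i$ are nef,
\[
\delta(R,S)=\mathcal F\cdot\prod_{i\notin S}h_i\;\le\;\mathcal F\cdot\prod_{i\notin S}(h_i+h_{i'})\,.
\]
The right side counts the points of $\mathcal F$ that satisfy, for each $i\notin S$, a general bilinear equation in $(x_i,x_{i'})$. Such an equation defines the graph of a general M\"obius transformation. It therefore has the form~\eqref{port}, where $y_j,y_j'$ are the two fixed points.

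For each $i\notin S$, add a new vertex and join it to the vertex $\{i,i'\}$. Join the first two new vertices to each other, and every other new vertex to both of them. The new vertices then span a strip of triangles on a common edge, which has a realization for general edge lengths. Together with the edges in $R$, we obtain $2(3N+r)-3$ edges on $3N+r$ vertices. By the preceding paragraph, a general position of the new vertices extends to at least $\delta(R,S)$ realizations. This proves~\eqref{anchor}.

Since $L(v)\le\lambda^v$, the sum in~\eqref{formula} is at most $\lambda^{3N}(1+\e\sqrt\lambda)^{12N}$. Proposition~\ref{proplower} and the limit $\e\to0$ now give $\lambda^3\ge28$.
\end{proof}

\section{Exponential growth of the mean cross-ratio degree}\label{secmean}

To treat the mean we apply Proposition~\ref{propformula} to a list of $n$ independent, uniformly random ordered quadruples. Throughout this section $\EE$ refers to this list.

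\begin{lemma}\label{lemmean}
For $n\ge4$ and $\e>0$,
\[
\EE\int\det(\e^2+J^*J)\,d\sigma^n\;\le\;(1+2\e)^{2n}M(n)\,.
\]
\end{lemma}

\begin{proof}
Let $\bar D$ be the average of all the $D_e$, so that $M(n)=\bar D^{n-3}$. By symmetry, $\delta_r:=\EE\,\delta(R,S)$ depends only on $r=n-|S|$. It vanishes for $r\le2$. For $r\ge3$, using three of the points outside $S$ to fix the coordinate on $\PP$, we get
\[
\delta_r=\bar D^{n-r}\prod_{i=4}^rD_{\{1,2,3,i\}}\,.
\]
Put $j=r-3$ and $F=\frac1{n-3}\sum_{i=4}^nD_{\{1,2,3,i\}}$. Since $D_e^2=0$,
\[
\bar D^{n-r}F^j=\frac{(n-3)(n-4)\cdots(n-2-j)}{(n-3)^j}\,\delta_r\;\ge\;e^{-j}\,\delta_r\,.
\]

The Khovanskii--Teissier inequality \cite[\S1.6]{La} states that, for nef classes $F_1,\dots,F_j$ with $j\ge1$,
\[
\bar D^{n-r}F_1\cdots F_j\;\ge\;\prod_{i=1}^j\bigl(\bar D^{n-r}F_i^j\bigr)^{1/j}\,.
\]
The class $\bar D$ is the average of the images of $F$ under the symmetric group. Expanding $\bar D^j$ accordingly gives $M(n)\ge\bar D^{n-r}F^j$, which also holds trivially for $j=0$. Hence $\delta_r\le4^rM(n)$, and the lemma follows from the equality in~\eqref{formula}.
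\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmean}]
A random quadruple contains a given point with probability $4/n$. So the matching bound of~\cite{S1} gives
\[
M(n)\le(n-3)!\,(4/n)^{n-3}=(4/e)^{n+o(n)}\,.
\]

For the lower bound, fix $\e,t>0$. Given $x$, the rows $\xi$ of $J_t$ are independent and identically distributed. Put $H(x)=n\,\EE\,\xi^*\xi$, and let $\mathrm e_j(H)$ be the sum of the principal $j\times j$ minors of $H$. Taking expectations in~\eqref{CB}, we find
\begin{equation}\label{meandet}
\EE\det(\e^2+J_t^*J_t)=\sum_{j=0}^n\e^{2(n-j)}\frac{n!}{(n-j)!\,n^j}\,\mathrm e_j(H)\;\ge\;e^{-n}\det(\e^2+H)\,.
\end{equation}

Now let $x$ have law $\sigma^n$. The off-diagonal entries of $H$ are $O(1/n)$. The entry $H_{ii}$ is the average, over triples of other indices, of a fixed bounded function of $x_i$ and the three corresponding points. By rotation invariance, its conditional mean given $x_i$ is a constant $\kappa_t$. Its variance is $O(1/n)$, since disjoint triples are conditionally independent. Thus, in the Hilbert--Schmidt norm,
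\[
\int\|H-\kappa_t\|^2\,d\sigma^n=O(1)\,.
\]
A cross-ratio has degree one in each of its four arguments, so $\kappa_t\to4$ as $t\downarrow0$.

The function $\log(\e^2+y)$ is Lipschitz on $[0,\infty)$. By the Cauchy--Schwarz inequality, applied to the eigenvalues of $H$,
\[
\int\log\det(\e^2+H)\,d\sigma^n\;\ge\;n\log(\e^2+\kappa_t)-O(\sqrt n)\,.
\]
Combining this with Jensen's inequality, \eqref{trunc}, \eqref{meandet} and Lemma~\ref{lemmean}, we obtain
\[
\liminf_{n\to\infty}M(n)^{1/n}\;\ge\;\frac{\kappa_t}{e\,(1+2\e)^2}\,.
\]
Letting $t$ and $\e$ tend to $0$ completes the proof.
\end{proof}

\end{document}
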